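\documentclass{amsart}
\usepackage{amsfonts,tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Deff}{Definition}

\begin{document}

\title{McShane's Identity, Using Intersecting Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McShane's Identity for a once-punctured hyperbolic
torus, and of the theorem of Schmidt and Sheingorn that the associated Cantor
set has Hausdorff dimension zero. The terms of the series are the half-widths
of intervals centered below fixed points of elliptic elements of order two.
Each fixed point lies on two semicircular axes. Euclid's theorem on
intersecting chords, applied to these, shows that every interval fills a
definite fraction of the space into which it is inserted.
\end{abstract}

\maketitle

\section{Introduction}

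Let $T$ be a once-punctured torus with any complete hyperbolic metric of finite
area. McShane \cite{Mc} discovered that the lengths $\ell(\gamma)$ of its
unoriented simple closed geodesics satisfy
\begin{equation}\label{identity}
\sum_{\gamma}\,\frac{1}{1+e^{\ell(\gamma)}}=\frac12\;.
\end{equation}
The geometric proofs \cite{Mc2}, \cite{GSR}, \cite{LT} realize the doubled terms
as the lengths of disjoint gaps in a circle of length one. They then appeal to
the theorem of Birman and Series \cite{BS} to see that the gaps have full
measure. Bowditch \cite{B} gave an elementary proof by Markoff triples; see
\cite{O} for a recent treatment. Schmidt and Sheingorn \cite{SS} obtained the
gaps, as \emph{excision intervals}, from elliptic elements of order two. They
deduce \eqref{identity} from the stronger statement that the complement of these
intervals has Hausdorff dimension zero.

We prove the identity (Theorem~\ref{main}) and this stronger statement
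(Theorem~\ref{dimension}). Both come from the fact that a point at height $y$ on
a semicircle lies over a division of the diameter into two parts whose product
is $y^2$. Here is a sketch.

Let $S(z)=z+1$. If $E$ has order two and $SE$ is hyperbolic, then the axis of
$SE$ is an arch from an interval $I_E$, the gap of $E$, to its translate $I_E+1$.
The gaps are produced in rounds: between the neighboring gaps of $E$ and $G$ one
inserts the gap of $F=GSE$. Every simple closed geodesic receives exactly one gap
modulo $1$.

Since $SE=GF$ and $GS=FE$, the fixed point of $F$ lies on both of the arches that
rise from the ends of the interval $J$ between $I_E$ and $I_G$. This puts the
gaps in order, and it gives $|I_F|\ge\delta|J|$, where $\delta$ is the smaller of
the lengths of the two initial gaps. Each round therefore multiplies the
uncovered length by at most $1-\delta$, and \eqref{identity} follows.

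\subsection{Further Remarks}

The closest earlier work is \cite{SS}. The factorization $SE=GF$, the intervals,
and the idea of studying the ratio $|I_F|/|J|$ are taken from there, although no
result of that paper is assumed. Such triples of elliptic elements also underlie
J\o rgensen's theory of punctured torus groups, see \cite{ASWY}. Listing simple
closed geodesics by repeated multiplication goes back to Cohn \cite{C}, and
summing the series along the resulting tree to Bowditch \cite{B}. For the modular
torus, the gaps are known as intervals about the Markov fractions \cite{Sp}.

What we add is Proposition~\ref{chords} and the uniform bound that it yields in
Proposition~\ref{fraction}. These replace the uplift regions, the fundamental
domains, and the three cases of Taylor expansion in \cite{SS}. In particular,
Theorem~1 of \cite{SS}, an intermediate result describing the union of the uplift
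regions, is bypassed. We also have no need for ratios close to $1$. (The proof of
Theorem~2 of \cite{SS} uses that only finitely many ratios are below
$1-\epsilon$. For small $\epsilon$ this conflicts with the limits found there, in
Proposition~6, along eventually constant branches.)

Bowditch's method passes to traces, defines a flow on the tree by means of the
relations $x^2+y^2+z^2=xyz$ and $z+z'=xy$, and then estimates the difference
between this flow and the terms of the series. Our proof of \eqref{identity} uses
no trace relation, no minimal triple and no growth estimate for lengths, and its
only limit is $(1-\delta)^n\to0$. The short argument in the appendix of \cite{H}
adds up the jumps of a monotone function. It leaves unaddressed the possibility
of a continuous part, which is what Proposition~\ref{fraction} excludes. Abe
\cite{A} has a proof by binary trees, and Nakanishi \cite{Na} uses the
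arrangement of axes to prove McShane's companion identity for Weierstrass points,
with a short proof of the measure zero statement needed there. We know these last
two papers only from their summaries.

\subsection{Outline of Paper}
Section~\ref{background} recalls classical facts and fixes generators.
Section~\ref{tool} contains all of the computation. In \S\ref{rows} we index the
gaps by simple closed geodesics and bound the ratios. The two theorems are
deduced in \S\ref{final}.

\subsection{Notation}
Isometries of the upper half plane $\mathcal H$ are composed from right to left,
and $S(z)=z+1$ throughout. A \emph{half-turn} is an element of order two of
$\mathrm{PSL}(2,\mathbb R)$. We write $x_E+iy_E$ for the fixed point in
$\mathcal H$ of a half-turn $E$, so that
\[
E(z)=x_E-\frac{y_E^2}{z-x_E}\;.
\]
The length of an interval $I$ is $|I|$.

\section{Background}\label{background}

\subsection{Bases and Simple Closed Geodesics}

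Write $T=\Gamma\backslash\mathcal H$. The group $\Gamma$ is free of rank two, and
a \emph{basis} is a pair of generators. We use four classical facts. For the first
two see \cite{Ni}, \cite{Se}, \cite{B}. The third is the Stern--Brocot
construction \cite[\S4.5]{GKP}.

\begin{enumerate}
\item[(a)] The members of a basis are hyperbolic, their axes cross, and their
commutator is parabolic.
\item[(b)] Each member of a basis represents a simple closed geodesic, whose
length is its translation length. Taking homology classes gives a bijection from
the unoriented simple closed geodesics to the primitive vectors of
$H_1(T;\mathbb Z)\cong\mathbb Z^2$ modulo sign.
\item[(c)] Begin with the list $(1,0),(0,1),(-1,0)$, and repeatedly insert between
every two consecutive vectors their sum. The vectors that occur strictly between
the two ends are the primitive vectors with positive second coordinate, each in
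exactly one place.
\item[(d)] The product of two distinct half-turns is hyperbolic, and its axis
passes through both of their fixed points.
\end{enumerate}

\subsection{Three Half-Turns}

Fix any basis $(A,B)$. The following normalization is standard.

\begin{Lem}\label{generators}
After conjugating $\Gamma$ by an isometry of $\mathcal H$, there are half-turns
$P,Q,R$ with $A=RQ$, $B=QP$ and $RQP=S$.
\end{Lem}

\begin{proof}
Let $Q$ be the half-turn about the point where the axes of $A$ and $B$ cross. It
conjugates each of $A$ and $B$ to its inverse, so $R=AQ$ and $P=QB$ are
half-turns. Now $(RQP)^2=(RQ)(PR)(QP)=AB^{-1}A^{-1}B$ is parabolic by (a). Hence
$RQP$ is parabolic, and some isometry, possibly reversing orientation, conjugates
it to $S$.
\end{proof}

\section{Basic Tool: Intersecting Chords}\label{tool}

\subsection{Gaps Defined}

\begin{Lem}\label{axis}
Let $E$ be a half-turn such that $SE$ is hyperbolic, of translation length $\ell$,
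and put $h_E=1/(1+e^{\ell})$. Then $h_E(1-h_E)=y_E^2$, and the axis of $SE$ has
endpoints $x_E+h_E$ and $x_E+1-h_E$.
\end{Lem}

\begin{proof}
The map $SE$ moves $\infty$, and it fixes $x_E+t$ exactly when $t(1-t)=y_E^2$. This
equation thus has two real roots $h$ and $1-h$, with $0<h<1/2$. The derivative of
$SE$ at $x_E+h$ is $y_E^2/h^2=(1-h)/h$. It exceeds $1$, so it equals $e^\ell$.
Hence $h=h_E$.
\end{proof}

\begin{Deff}
The \emph{gap} of such an $E$ is $I_E=(x_E-h_E,\,x_E+h_E)$.
\end{Deff}

Thus the axis of $SE$ joins the right end of $I_E$ to the left end of $I_E+1$. The
axis of $ES=S^{-1}(SE)S$ joins the right end of $I_E-1$ to the left end of $I_E$.

\subsection{The Distance Between Gaps}

\begin{Deff}
An ordered pair $(E,G)$ of half-turns is \emph{adjacent} if $F=GSE$ is also a
half-turn. We call $F$ the \emph{mediant} of the pair.
\end{Deff}

For an adjacent pair we have
\begin{equation}\label{factor}
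SE=GF\qquad\text{and}\qquad GS=FE\,.
\end{equation}
Neither product is the identity, because $S$ is not a half-turn. By (d) both are
hyperbolic, so the gaps $I_E$ and $I_G$ are defined.

\begin{Prop}\label{chords}
Let $(E,G)$ be adjacent, with mediant $F$. Then $I_E$ lies to the left of $x_F$,
and $I_G$ lies to its right. The closed interval $J$ between $I_E$ and $I_G$ has
length
\[
|J|=\frac{y_F^2}{u}+\frac{y_F^2}{v}\;,
\]
where $u$ and $v$ are the distances from $x_F$ to $I_E+1$ and to $I_G-1$,
respectively.
\end{Prop}

\begin{proof}
Let $p$ be the right end of $I_E$, and $q$ the left end of $I_G$; see
Figure~\ref{arches}. By \eqref{factor} and (d), the point $x_F+iy_F$ lies on the
axis of $SE$, which is the semicircle running rightward from $p$ to $I_E+1$. Hence
$p<x_F$, and the theorem on intersecting chords gives $(x_F-p)\,u=y_F^2$. The same
point lies on the axis of $GS$, the semicircle running leftward from $q$ to
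$I_G-1$. Hence $x_F<q$ and $(q-x_F)\,v=y_F^2$. Finally, $|J|=(x_F-p)+(q-x_F)$.
\end{proof}

We call $J$ the \emph{bridge} of the pair.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=6.8]
\draw (-0.52,0)--(1.18,0);
\draw (0.8727,0) arc (0:180:0.3727);
\draw (0.5393,0) arc (0:180:0.3727);
\foreach \x/\lab in {-0.3333/{I_G-1},0/{I_E},0.3333/{I_F},0.6667/{I_G},1/{I_E+1}}
 {\draw[line width=2.5pt] (\x-0.1273,0)--(\x+0.1273,0);
  \node[below] at (\x,0) {$\lab$};}
\draw[dashed] (0.3333,0)--node[right]{$y_F$}(0.3333,0.3333);
\fill (0.3333,0.3333) circle (0.008);
\node at (0.86,0.35) {axis of $SE$};
\node at (-0.19,0.35) {axis of $GS$};
\draw[|-|] (0.1273,-0.12)--node[fill=white]{$J$}(0.5393,-0.12);
\draw[<->] (-0.206,-0.2)--node[fill=white]{$v$}(0.3333,-0.2);
\draw[<->] (0.3333,-0.2)--node[fill=white]{$u$}(0.8727,-0.2);
\end{tikzpicture}
\caption{The axes rising from the ends of a bridge cross at the fixed point of the
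mediant.}
\label{arches}
\end{center}
\end{figure}

\section{Rows of Half-Turns}\label{rows}

\subsection{Mediants and Simple Closed Geodesics}

With $P,Q,R$ as in Lemma~\ref{generators}, let \emph{row} $0$ be the sequence
\[
\dots,\quad S^{-1}PS,\quad S^{-1}RS,\quad P,\quad R,\quad SPS^{-1},\quad
SRS^{-1},\quad\dots
\]
Conjugation by $S$ shifts it by two places. Consecutive terms are adjacent, since
$(S^{-1}RS,P)$ and $(P,R)$ have the mediants $PRS=PQP$ and $RSP=Q$.

Form \emph{row} $n+1$ by inserting between every two consecutive terms $E,G$ of
row $n$ their mediant $F$. Consecutive terms are again adjacent, since by
\eqref{factor} both $FSE=FGF$ and $GSF=FEF$ are half-turns. Conjugation by $S$
shifts row $n$ by $2^{n+1}$ places, and translates gaps by $1$.

Let $\mathcal E_n$ consist of the terms of row $n$ from $S^{-1}RS$ up to, but not
including, $R$. This is one period of the row. Put
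$\mathcal E=\bigcup_n\mathcal E_n$.

\begin{Lem}\label{indexing}
For $E\in\mathcal E$, the element $SE$ lies in $\Gamma$ and represents a simple
closed geodesic $\gamma_E$. Every unoriented simple closed geodesic arises exactly
once.
\end{Lem}

\begin{proof}
The map $E\mapsto SE$ sends $S^{-1}RS,\,P,\,R$ to $B,\,A,\,AB^{-1}A^{-1}$. Both
consecutive pairs in this list are bases, and in the coordinates given by $B,A$
the homology classes are $(1,0),(0,1),(-1,0)$. A mediant satisfies
$SF=(SG)(SE)$. Thus each insertion replaces a basis by two bases, and inserts the
sum of two homology classes. Now apply (b) and (c).
\end{proof}

\subsection{Each Gap Fills a Definite Fraction}

By Proposition~\ref{chords}, the gaps of any row are disjoint, and occur on
$\mathbb R$ in the order of the row. By periodicity, these gaps and the bridges
between them partition $\mathbb R$. Put
\[
\delta=\min\{\,|I_P|,\,|I_R|\,\}\in(0,1)\,.
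\]

\begin{Prop}\label{fraction}
Let $E,G$ be consecutive terms of row $n$, with bridge $J$ and mediant $F$. Then
$I_F\subset J$ and $|I_F|\ge\delta\,|J|$.
\end{Prop}

\begin{proof}
The inclusion holds because $E,F,G$ are consecutive in row $n+1$.

The gaps $I_P$ and $I_R$ are distinct modulo $1$. So at least one of them is
distinct from $I_E$ modulo $1$, and has an integer translate between $I_E$ and
$I_E+1$. This translate is a gap of row $n$, hence is $I_G$ or a later gap. It
therefore lies between $x_F$ and $I_E+1$, which shows that $u\ge\delta$ in
Proposition~\ref{chords}. Symmetrically, $v\ge\delta$. As $y_F^2\le h_F$ by
Lemma~\ref{axis},
\[
|J|\le\frac{2y_F^2}{\delta}\le\frac{2h_F}{\delta}=\frac{|I_F|}{\delta}\;.
\qedhere
\]
\end{proof}

\section{Final Arguments}\label{final}

We now view gaps and bridges in the circle $\mathbb R/\mathbb Z$. There, row $n$
has one gap for each element of $\mathcal E_n$, and one bridge for each mediant
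$F\in\mathcal E_{n+1}\setminus\mathcal E_n$.

\subsection{The Identity}

\begin{Thm}\label{main}
McShane's Identity \eqref{identity} holds on every complete once-punctured
hyperbolic torus of finite area.
\end{Thm}

\begin{proof}
The total length of the bridges of row $n$ is
\[
L_n=1-\sum_{E\in\mathcal E_n}|I_E|
   =1-\sum_{E\in\mathcal E_n}\frac{2}{1+e^{\ell(\gamma_E)}}\;.
\]
Proposition~\ref{fraction} gives $0\le L_{n+1}\le(1-\delta)L_n$, so $L_n\to0$. By
Lemma~\ref{indexing}, this is \eqref{identity}.
\end{proof}

\subsection{Hausdorff Dimension Zero}

\begin{Thm}\label{dimension}
The complement $K$ of $\bigcup_{E\in\mathcal E}I_E$ in $\mathbb R/\mathbb Z$ has
Hausdorff dimension zero.
\end{Thm}

\begin{proof}
We first recall why length bounds homology (compare \cite{MR}). Fill in the
puncture, and choose two smooth closed $1$-forms whose periods are the two
coordinates on $H_1(T;\mathbb Z)$. After subtracting exact forms, we may assume
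that they vanish near the puncture. They then have compact support in $T$, and so
are bounded in the hyperbolic metric. Integration gives $c>0$ such that
$\ell(\gamma)\ge c\,(|j|+|k|)$ whenever $\gamma$ has class $(j,k)$. By (b), for
every $s>0$,
\[
\sum_\gamma e^{-s\ell(\gamma)}\le\sum_{(j,k)\in\mathbb Z^2}e^{-sc(|j|+|k|)}
<\infty\,.
\]

The bridges $J$ of row $n$ cover $K$, and each has length at most $L_n$, which
tends to zero. By Proposition~\ref{fraction},
\[
\sum_J|J|^s\le\Bigl(\frac2\delta\Bigr)^{s}
\sum_{F\in\mathcal E_{n+1}\setminus\mathcal E_n}e^{-s\ell(\gamma_F)}\,.
\]
By Lemma~\ref{indexing}, the sums on the right are disjoint blocks of a convergent
series, so they tend to zero. Thus the $s$-dimensional Hausdorff measure of $K$
vanishes for every $s>0$.
\end{proof}

\subsection{Gaps and Excision Intervals}

It remains to check that Theorem~\ref{dimension} concerns the same set as
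Theorem~2 of \cite{SS}. Rescale the translation length $a$ of that paper to $1$.
Its generators then satisfy $T_2T_1T_0=S$, and we may take
$(P,Q,R)=(T_1,\,T_1T_0T_1,\,T_2)$.

A node $(E,F,G)$ of the tree of \cite{SS} satisfies $GFE=S$. Associate to it the
adjacent pair $(S^{-1}GS,F)$, whose mediant is $E$. The two roots $(T_0,T_1,T_2)$
and $(T_1T_0T_1,T_2,ST_1S^{-1})$ give our initial pairs $(S^{-1}RS,P)$ and $(P,R)$.
The two children $(EFE,E,G)$ and $(FGF,F,SES^{-1})$ of a node give the pairs
$(S^{-1}GS,E)$ and $(E,F)$, which are those formed by inserting the mediant. So the
two constructions produce the same half-turns, up to conjugation by powers of $S$.

The excision interval of $E$ lies on the line at height $1/2$. It has center
$x_E+1/2$ and half-width $1/2-\sqrt{1/4-y_E^2}$, which is $h_E$ by
Lemma~\ref{axis}. A single translation therefore carries all of the gaps to the
excision intervals, and $K$ to their complement.

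\end{document}
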